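\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\Ga}{\Gamma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mube}{\mu_\beta}
\newcommand{\clX}{\overline{X}_\varepsilon}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Bpp}{B^\theta_{p,p}}

\begin{document}

\title{A short proof of the extension and trace theorem\\ for hyperbolic fillings}
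\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract} Bj\"orn, Bj\"orn and Shanmugalingam showed that a doubling
measure on a compact metric space $Z$ lifts to measures $\mube$, $\be>0$, on
the uniformized hyperbolic filling $X_\eps$ of $Z$, that these measures are
doubling and support a $1$-Poincar\'e inequality, and that $\Bpp(Z)$ is the
trace space of $\Np(X_\eps,\mube)$ when $\be=\eps p(1-\theta)$. We give a short
self-contained proof for the full range of parameters. We write $\mube$ as an
average of one-dimensional measures, one for each point of $Z$. The doubling
property, the Poincar\'e inequality and the bounds for the trace and extension
operators then follow from this one formula by summing geometric series.}

\tableofcontents

\section{Introduction}

The Besov energy of a function on a metric measure space $Z$ is nonlocal, and
makes sense even if $Z$ contains no curves. One way to study it by local methods
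is to make $Z$ the boundary of a larger space. The \emph{hyperbolic fillings} of
Bonk--Kleiner~\cite{BK} and Bourdon--Pajot~\cite{BP}, uniformized as in
Bonk--Heinonen--Koskela~\cite{BHK}, provide such a space. The connection between
the two energies is made by the following theorem of
Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Theorem~1.1]{BBS}, stated here with the
ranges of $\theta$ from \cite[Theorems~11.1 and~12.1]{BBS}. Our purpose is to
give a simpler proof of it.

\begin{thm} \label{thm-main}
Let $\nu$ be a doubling measure on a compact metric space $Z$, scaled so that
$\diam Z<1$. Let $\al,\tau>1$, $\eps=\log\al$, $\be>0$, $\theta>0$ and
$1\le p<\infty$. Let $X_\eps$ be the uniformization of a hyperbolic filling of
$Z$ with parameters $\al$ and $\tau$, and let $\mube$ be the
lift~\eqref{eq-mu} of $\nu$. Then the boundary of $X_\eps$ is biLipschitz
equivalent to $Z$, and the following hold.
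\begin{enumerate}
\item \label{m-a}
On $X_\eps$ and on its completion $\clX$, the measure $\mube$ is doubling and
supports a $1$-Poincar\'e inequality.
\item \label{m-b}
If $\theta\le1-\be/\eps p$, then the trace is a bounded linear operator
$\Tr:\Np(X_\eps,\mube)\to\Bpp(Z)$.
\item \label{m-c}
If $\theta\ge1-\be/\eps p$, then there is a bounded linear operator
$E:\Bpp(Z)\to\Np(X_\eps,\mube)$ such that $\Tr Ef=f$ for all $f$.
\end{enumerate}
In particular, if $0<\theta<1$ and $\be=\eps p(1-\theta)$, then the trace space
of $\Np(X_\eps,\mube)$ is $\Bpp(Z)$.
\end{thm}

The idea is as follows. To each $\z\in Z$ we attach a sequence of connected
subgraphs $\Ga_n(\z)$ of total length about $\al^{-n}$, which form a cone with
its tip at $\z$. It is almost immediate from the definition of $\mube$ that
\begin{equation} \label{eq-intro}
 \int_{X_\eps}F\,d\mube\simeq
 \int_Z\sum_{n=0}^\infty\al^{-n(\be/\eps-1)}\int_{\Ga_n(\z)}F\,ds\,d\nu(\z)
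 \quad\text{for all Borel }F\ge0.
\end{equation}
So we may work in one cone at a time, and each cone behaves like the interval
$(0,1]$ with the weight $t^{\be/\eps-1}$. Summing oscillations away from the tip
gives the Poincar\'e inequality, and the series converges because $\be>0$.
Summing them towards the tip gives the trace estimate, and the series converges
because $\theta>0$.

In \cite{BBS}, part~\ref{m-a} is reached in several stages. The space $X_\eps$
is shown to be uniform, local Poincar\'e inequalities are proved in the graph
metric and transferred to subWhitney balls, and these are globalized by a
theorem on uniform spaces from \cite[Proposition~6.3]{BBSunif}.
Butler~\cite{Bu1}, \cite{Bu2} treats noncompact $Z$ along the same lines, with
some simplifications due to a more restrictive filling.
Formula~\eqref{eq-intro} makes these stages unnecessary, and handles $X_\eps$
and $\clX$ together. Parts~\ref{m-b} and~\ref{m-c} each reduce to one pointwise
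estimate on $\Ga_n(\z)$. We need neither the description of the Besov norm from
Gogatishvili--Koskela--Shanmugalingam~\cite{GKS}, nor capacities, nor even
Lebesgue's differentiation theorem. Apart from basic compactness, the tools are
Tonelli's theorem and the inequalities of H\"older and Minkowski.

Several ingredients come from earlier work. The graph, the measure and both
operators are those of \cite{BBS}, and $E$ is the Poisson extension of
Bonk--Saksman~\cite{BS}. Proposition~\ref{prop-dist} is a variant of
\cite[Lemma~4.3 and Proposition~4.4]{BBS}, with a similar proof. Averaging over
cones is familiar from the tent spaces of Coifman--Meyer--Stein~\cite{CMS}, and
deriving Poincar\'e inequalities from averages over curves is an idea of
Semmes~\cite{Sem}. For integration over rays in trees, see
Bj\"orn--Bj\"orn--Gill--Shanmugalingam~\cite{BBGS}. The closest relatives of
\eqref{eq-intro} that we know are the Tonelli arguments in the proof of
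\cite[Theorem~11.1]{BBS} and Lemma~2.8 in Huang--Xu~\cite{HX}. That lemma
concerns geodesic rays, and gives one inequality for general $F$ and both for
radial $F$. Thickening the rays to cones gives both inequalities for all $F$,
which is what makes our proof of~\ref{m-a} possible.
Mc~Court--Santagati--Vallarino~\cite[Section~2]{MSV} use Fubini's theorem along
vertical paths to prove Poincar\'e inequalities in the graph metric on related,
in general nondoubling, graphs. Finally, the combination of telescoping with
Hardy's inequality in~\ref{m-b} is classical. For discrete fillings it can be
found in Chikalov~\cite[Theorem~2.7]{Ch}, who follows
Bonk--Saksman--Soto~\cite{BSS} and Soto~\cite{Soto}.

Section~\ref{sect-fill} describes the filling, its cones and its boundary, and
Section~\ref{sect-spaces} recalls the function spaces. Parts
\ref{m-a}, \ref{m-b} and~\ref{m-c} are proved in Sections~\ref{sect-lift},
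\ref{sect-trace} and~\ref{sect-ext}, respectively. Section~\ref{sect-further} is
not needed for Theorem~\ref{thm-main}. There we check that the trace is also
attained in the other senses considered in \cite{BBS}, and that $X_\eps$ is
uniform.

\section{Hyperbolic fillings and their uniformized boundaries}
\label{sect-fill}

\emph{Throughout the paper, $(Z,d)$ is compact, $\diam Z<1$, and $\nu$ is a
doubling measure on $Z$. We fix $\al,\tau>1$ and write $\eps=\log\al$ and
$r_n=\al^{-n}$.}

\medskip

Balls are open, and $\la B$ is the ball with the same center as $B$ and $\la$
times its radius. A Borel regular measure $\nu$ is \emph{doubling} if
$0<\nu(2B)\le C\nu(B)<\infty$ for all balls $B$. All constants, including those
implicit in $\lesssim$ and $\simeq$, depend only on the doubling constant of
$\nu$ and on $\al$, $\tau$, $\be$, $p$ and $\theta$. Iterating the doubling
condition gives
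\begin{equation} \label{eq-doubl}
 \nu(B_Z(\z,r))\simeq\nu(B_Z(\xi,r'))
 \quad\text{if } r\simeq r' \text{ and } d(\z,\xi)\lesssim r.
\end{equation}
Hence an $r$-separated subset of a ball of radius $\lesssim r$ has boundedly
many points, since the balls of radius $r/2$ around them are disjoint.

Let $A_0\subset A_1\subset\dots$ be maximal $r_n$-separated subsets of $Z$. The
\emph{vertices} of level $n$ are the pairs $v=(z,n)$ with $z\in A_n$, and we
write $z_v=z$ and $B_v=B_Z(z,r_n)$. The only vertex of level $0$ is the
\emph{root} $v_0$, and $B_{v_0}=Z$. Two distinct vertices are joined by an edge,
written $v\sim w$, if
\begin{itemize}
\item they have the same level and $\tau B_v\cap\tau B_w\ne\varnothing$, or
\item their levels differ by one and $B_v\cap B_w\ne\varnothing$.
\end{itemize}
The \emph{hyperbolic filling} $X$ is the resulting metric graph, in which each
edge $[v,w]$ is a unit interval with Lebesgue measure $\LL$. The \emph{star}
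$S_v$ is the union of the closed edges at $v$. If $v$ has level $n$ and
$w\sim v$, then $d(z_v,z_w)\lesssim r_n$. Thus the degrees are uniformly
bounded. Also, each level is finite.

For $\z\in Z$, let $V_n(\z)$ be the set of vertices $v$ of level $n$ with
$\z\in B_v$. It is nonempty by the maximality of $A_n$, and
\begin{equation} \label{eq-clique}
 \text{any two distinct vertices in } V_n(\z)\cup V_{n+1}(\z)
 \text{ are neighbors.}
\end{equation}
In particular, $X$ is connected, and if $|x|$ denotes the graph distance from
$x$ to $v_0$, then $|v|$ is the level of $v$.

The \emph{uniformization} $X_\eps$ is $X$ with the length metric $d_\eps$ given
by
\[
 ds=\al^{-|x|}\,d\LL .
\]
From now on, lengths, distances and balls in $X$ refer to this metric. The
completion is denoted by $\clX$, and $\partial_\eps X=\clX\setminus X_\eps$.

\begin{deff}
The \emph{blocks} of the cone at $\z\in Z$ are the sets
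\[
 \Ga_n(\z)=\bigcup_{v\in V_n(\z)}S_v,\quad n=0,1,\dots.
\]
\end{deff}

The blocks cover $X$. By \eqref{eq-clique} and the bound on the degrees,
$\Ga_n(\z)$ is a connected union of boundedly many edges, and it meets
$\Ga_{n+1}(\z)$. We have $\al^{-|x|}\simeq r_n$ on $\Ga_n(\z)$. Hence each of
its edges, and also the whole block, has length $\simeq r_n$.

The next lemma tells us where two cones meet. It is the reason for requiring
$\tau>1$.

\begin{lem} \label{lem-meet}
For each $\rho>0$ there is an integer $k=k(\rho)\ge0$ such that
$\min\{\rho,1\}\le r_k\lesssim\rho$ and
\[
 V_k(\z)\subset\Ga_k(\xi)\quad\text{whenever } d(\z,\xi)\le\rho .
\]
\end{lem}

\begin{proof}
Let $k\ge0$ be the largest integer with $\rho\le\min\{1,\tau-1\}r_k$. If there
is none, then $k=0$ will do, since $V_0(\z)=\{v_0\}$ for all $\z$. Otherwise
$\rho\le r_k\lesssim\rho$. If $w\in V_k(\z)$ and $v\in V_k(\xi)$, then
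$\xi\in\tau B_w\cap\tau B_v$, and so $w\in S_v$.
\end{proof}

Consecutive blocks meet and their diameters are summable. They therefore
converge to a point $\Psi(\z)\in\clX$. We put $\Ga_\infty(\z)=\{\Psi(\z)\}$ and
$r_\infty=0$.

\begin{prop} \label{prop-dist}
If $x\in\Ga_n(\z)$ and $y\in\Ga_m(\xi)$, where $0\le n,m\le\infty$, then
\begin{equation} \label{eq-dist}
 d_\eps(x,y)+r_n\simeq d(\z,\xi)+r_n+r_m .
\end{equation}
Moreover, $\Psi$ is a biLipschitz map of $Z$ onto $\partial_\eps X$.
\end{prop}

\begin{proof}
It is enough to prove \eqref{eq-dist} for finite $n$ and $m$, as the other cases
are limits of these. Let $\rho$ be its right-hand side and $k=k(\rho)$. Then
$k\le\min\{n,m\}$, and consecutive sets in the list
\begin{equation} \label{eq-list}
 \Ga_n(\z),\ \Ga_{n-1}(\z),\ \dots,\ \Ga_k(\z),\
 \Ga_k(\xi),\ \dots,\ \Ga_m(\xi)
\end{equation}
meet. Hence $d_\eps(x,y)\lesssim r_k\lesssim\rho$.

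Conversely, the derivative of $\al^{-|x|}$ with respect to $s$ is at most $\eps$
in absolute value, and so $r_m\lesssim r_n+d_\eps(x,y)$. Every edge $[v,w]$ has
length $\gtrsim d(z_v,z_w)$. Summing along paths shows that
$d(z_v,z_w)\lesssim d_\eps(v,w)$ for all vertices $v$ and $w$. Taking
$v\in V_n(\z)$ and $w\in V_m(\xi)$, we get
$d(\z,\xi)\lesssim d_\eps(x,y)+r_n+r_m$. This proves \eqref{eq-dist}.

The case $n=m=\infty$ shows that $\Psi$ is biLipschitz, and the case
$m<n=\infty$ that $\Psi(Z)\cap X=\varnothing$. A sequence
$x_j\in\Ga_{n_j}(\z_j)$ has either a subsequence in a finite subgraph, or one
along which $n_j\to\infty$ and $\z_j\to\z\in Z$, so that $x_j\to\Psi(\z)$.
Thus $X\cup\Psi(Z)$ is compact, and hence is all of $\clX$.
\end{proof}

We identify $Z$ with $\partial_\eps X$ through $\Psi$. Note that
$\diam\clX\lesssim1$, by \eqref{eq-dist}.

\section{Function spaces and Poincar\'e inequalities}
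\label{sect-spaces}

\emph{From now on, $1\le p<\infty$ and $\theta>0$.}

\medskip

Let $(Y,\mu)$ be a metric measure space. A Borel function $g\ge0$ is an
\emph{upper gradient} of $u:Y\to[-\infty,\infty]$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve
$\gamma$ with endpoints $x$ and $y$. The left-hand side is read as $\infty$ if
$u(x)$ or $u(y)$ is infinite. The \emph{Newtonian space} $\Np(Y,\mu)$ consists
of the measurable functions for which
\[
 \|u\|_{\Np(Y,\mu)}^p=\int_Y|u|^p\,d\mu+\inf_g\int_Yg^p\,d\mu<\infty,
\]
modulo those of norm zero. Here $g$ runs over the upper gradients of $u$. The
measure supports a \emph{$1$-Poincar\'e inequality} if there are $C,\la\ge1$
such that
\[
 \fint_B|u-u_B|\,d\mu\le Cr\fint_{\la B}g\,d\mu
\]
whenever $B$ is a ball of radius $r$ and $u$ is an integrable function on
$\la B$ with upper gradient $g$. As usual, $u_B=\fint_Bu\,d\mu$ is the mean
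value. See Bj\"orn--Bj\"orn~\cite{BBbook} for background.

The \emph{Besov space} $\Bpp(Z)$ is defined by the norm
$\|f\|_{L^p(Z)}+\|f\|_{\theta,p}$, where
\[
 \|f\|_{\theta,p}^p=\int_Z\int_{Z\setminus\{\z\}}
 \frac{|f(\z)-f(\xi)|^p}{d(\z,\xi)^{\theta p}\,\nu(B_Z(\z,d(\z,\xi)))}
 \,d\nu(\xi)\,d\nu(\z).
\]
For a sequence of measurable functions on $Z$ we write
\[
 \|(a_n)\|_*^p=\sum_{n=0}^\infty r_n^{-\theta p}\int_Z|a_n|^p\,d\nu .
\]

\begin{deff} \label{def-trace}
A function $u$ on $X$ has the \emph{trace} $\Tr u=f$ if
\[
 \lim_{n\to\infty}\,\sup_{\Ga_n(\z)}|u-f(\z)|=0
 \quad\text{for $\nu$-a.e.\ }\z\in Z.
\]
\end{deff}

The trace is linear in $u$. If it exists, then it is the a.e.\ limit of the
arithmetic means of $u$ over $V_n(\z)$, which is the definition used in
\cite[Theorem~11.1]{BBS}. These means are simple Borel functions of $\z$, so the
trace is measurable.

\section{The lifted measure: doubling and the Poincar\'e inequality}
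\label{sect-lift}

\emph{From now on, we also fix $\be>0$ and let $b=\be/\eps$, so that
$e^{-\be n}=r_n^b$.}

\medskip

Give each vertex the mass $M_v=e^{-\be|v|}\nu(B_v)$. The lift of $\nu$ from
\cite[Section~10]{BBS} is
\begin{equation} \label{eq-mu}
 \mube(A)=\sum_v\sum_{w\sim v}(M_v+M_w)\LL(A\cap[v,w])
 =2\sum_vM_v\LL(A\cap S_v).
\end{equation}
We also regard it as a measure on $\clX$, with $\mube(Z)=0$. By
\eqref{eq-doubl}, neighbors have comparable masses, and so
\begin{equation} \label{eq-density}
 d\mube\simeq r_n^{b-1}\nu(B_v)\,ds\quad\text{on } S_v,\quad n=|v|.
\end{equation}

\begin{lem} \label{lem-cone}
For a Borel function $F\ge0$ on $X$, let $F_n(\z)=\int_{\Ga_n(\z)}F\,ds$. Then
\[
 \int_XF\,d\mube\simeq\sum_{n=0}^\infty r_n^{b-1}\int_ZF_n\,d\nu .
\]
\end{lem}

\begin{proof}
Since $B_v=\{\z:v\in V_n(\z)\}$ when $|v|=n$, we can rewrite \eqref{eq-mu} as
\[
 \int_XF\,d\mube
 =2\sum_{n=0}^\infty r_n^b\int_Z\sum_{v\in V_n(\z)}\int_{S_v}F\,d\LL\,d\nu(\z).
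\]
The inner sum counts each edge of $\Ga_n(\z)$ once or twice, and
$ds\simeq r_n\,d\LL$ on these edges.
\end{proof}

We use the same notation $g_n$ for an upper gradient $g$ of $u$. If $g$ is
$\mube$-integrable on an open subset of $X$, then it is locally $ds$-integrable
there by \eqref{eq-density}, so that $u$ is finite and continuous on that set.
Any two points of a block are joined by an injective curve within the block, and
therefore
\begin{equation} \label{eq-osc}
 |u(x)-u(y)|\le g_n(\z)\quad\text{for } x,y\in\Ga_n(\z).
\end{equation}

\begin{thm} \label{thm-PI}
The measure $\mube$ is doubling and supports a $1$-Poincar\'e inequality on each
of the spaces $X_\eps$ and $\clX$.
\end{thm}

\begin{proof}
Since $\mube(Z)=0$ and we shall only use curves lying in $X$, one argument
covers both spaces. Let $B=B(x,r)$. It suffices to consider
$r\le4\diam\clX\lesssim1$.

If $x\in X$, take an edge containing $x$ and let $v=(\z,n)$ be the endpoint
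nearest to $x$ along that edge. If $x\in Z$, let $\z=x$ and $n=\infty$. In both
cases $x\in\Ga_n(\z)$. Along with the Poincar\'e inequality on $B$, we prove
that
\begin{equation} \label{eq-vol}
 \mube(B)\simeq rR^{b-1}\nu(B_Z(\z,R)),\quad\text{where } R=\max\{r,r_n\}.
\end{equation}
The right-hand side changes by a bounded factor when $r$ is doubled, so
\eqref{eq-vol} gives the doubling property. Let $c=1/(2\al)$, so that every edge
at a vertex of level $n$ has length at least $2cr_n$.

\medskip

1.\ Assume that $r\le cr_n$. A curve from $x$ of length less than $r$ cannot
reach any vertex other than $v$. Thus $B$ is a connected union of boundedly many
intervals in $S_v$, of total length $\simeq r$. Now \eqref{eq-density} gives
both \eqref{eq-vol} and
\[
 \sup_B|u-u_B|\le\int_Bg\,ds\simeq r\fint_Bg\,d\mube .
\]

2.\ Assume that $r>cr_n$. By \eqref{eq-dist}, there is a constant $C$ such that
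$d(\z,\xi)+r_m<Cr$ whenever $\Ga_m(\xi)$ meets $B$. Let $D=B_Z(\z,Cr)$, and let
$k=k(Cr)$ be given by Lemma~\ref{lem-meet}, so that $r_k\simeq r$. Then every
block $\Ga_m(\xi)$ meeting $B$ has $\xi\in D$ and $m\ge k$. By \eqref{eq-dist}
again, all blocks with $\xi\in D$ and $m\ge k$ lie in $\la B$, for some constant
$\la\ge1$. Lemma~\ref{lem-cone}, applied to $F\chi_B$ and to $F\chi_{\la B}$,
therefore shows that
\begin{equation} \label{eq-local}
 \int_BF\,d\mube\lesssim\sum_{m=k}^\infty r_m^{b-1}\int_DF_m\,d\nu
 \lesssim\int_{\la B}F\,d\mube .
\end{equation}

For $F=1$ we have $F_m\simeq r_m$, and as $b>0$ we obtain
\[
 \mube(B)\lesssim r^b\nu(B_Z(\z,r))\lesssim\mube(\la B).
\]
Since $R\simeq r$, the first inequality is the upper bound in \eqref{eq-vol}.
If $r/\la>cr_n$, then the lower bound follows from the second inequality for the
ball $B(x,r/\la)$. Otherwise $r\simeq r_n$, and it follows from case~1 for that
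ball.

For the Poincar\'e inequality, we may assume that $g$ is integrable on $\la B$.
Fix $w\in V_k(\z)$. By Lemma~\ref{lem-meet}, $w\in\Ga_k(\xi)$ for every
$\xi\in D$. Hence \eqref{eq-osc} gives
\[
 |u-u(w)|\le\sum_{j=k}^mg_j(\xi)\quad\text{on }\Ga_m(\xi),
 \quad\text{for } \xi\in D \text{ and } m\ge k.
\]
We use the left half of \eqref{eq-local} with $F=|u-u(w)|$, change the order of
summation, and use the right half with $F=g$:
\begin{align*}
 \int_B|u-u(w)|\,d\mube
 &\lesssim\sum_{m=k}^\infty r_m^b\sum_{j=k}^m\int_Dg_j\,d\nu
 \simeq\sum_{j=k}^\infty r_j^b\int_Dg_j\,d\nu\\
 &\le r_k\sum_{j=k}^\infty r_j^{b-1}\int_Dg_j\,d\nu
 \lesssim r\int_{\la B}g\,d\mube .
\end{align*}
Replacing $u(w)$ by $u_B$ at most doubles the left-hand side. It remains to
divide by $\mube(B)\simeq\mube(\la B)$.
\end{proof}

\section{Traces on \texorpdfstring{$Z$}{Z} of Newtonian functions}
\label{sect-trace}

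\begin{thm} \label{thm-trace}
Assume that $\theta\le1-b/p$. Then every $u\in\Np(X_\eps,\mube)$ has a trace
$f$, and for each upper gradient $g\in L^p(\mube)$ of $u$,
\[
 \|f\|_{\theta,p}\lesssim\|g\|_{L^p(\mube)}\quad\text{and}\quad
 \|f\|_{L^p(Z)}\lesssim\|u\|_{L^p(\mube)}+\|g\|_{L^p(\mube)} .
\]
\end{thm}

\begin{proof}
By H\"older's inequality and the assumption on $\theta$,
\[
 r_n^{-\theta p}g_n(\z)^p\lesssim r_n^{p-\theta p-1}\int_{\Ga_n(\z)}g^p\,ds
 \le r_n^{b-1}\int_{\Ga_n(\z)}g^p\,ds .
\]
Thus $\|(g_n)\|_*\lesssim\|g\|_{L^p(\mube)}$ by Lemma~\ref{lem-cone}. Let
$G_n=\sum_{j=0}^\infty g_{n+j}$. Since $r_n=\al^jr_{n+j}$, Minkowski's
inequality gives
\begin{equation} \label{eq-Hardy}
 \|(G_n)\|_*\le\sum_{j=0}^\infty\|(g_{n+j})_n\|_*
 \le\sum_{j=0}^\infty\al^{-j\theta}\|(g_n)\|_*\lesssim\|g\|_{L^p(\mube)} .
\end{equation}
In particular, $G_0(\z)<\infty$ for $\nu$-a.e.\ $\z$. For such $\z$, the
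oscillation of $u$ on $\bigcup_{n\le m<\infty}\Ga_m(\z)$ is at most $G_n(\z)$ by
\eqref{eq-osc}, and this tends to $0$. Hence the trace $f$ exists, and
\begin{equation} \label{eq-u-f}
 |u-f(\z)|\le G_n(\z)\quad\text{on }\Ga_n(\z).
\end{equation}
As $\Ga_0(\z)=S_{v_0}$ and $\mube(S_{v_0})\ge\nu(Z)$, the case $n=0$ yields
\[
 \|f\|_{L^p(Z)}\le\nu(Z)^{1/p}\min_{S_{v_0}}|u|+\|G_0\|_{L^p(Z)}
 \lesssim\|u\|_{L^p(\mube)}+\|g\|_{L^p(\mube)} .
\]

Next, let $\z\ne\xi$ be points where $G_0$ is finite, and let $k=k(d(\z,\xi))$.
Then $d(\z,\xi)\le r_k\lesssim d(\z,\xi)$ and the blocks $\Ga_k(\z)$ and
$\Ga_k(\xi)$ meet. So $|f(\z)-f(\xi)|\le G_k(\z)+G_k(\xi)$ by \eqref{eq-u-f}.
In view of \eqref{eq-doubl}, the integrand in $\|f\|_{\theta,p}^p$ is at most a
constant times
\[
 \sum_{k=0}^\infty r_k^{-\theta p}\chi_{\{d(\z,\xi)<2r_k\}}
 \biggl(\frac{G_k(\z)^p}{\nu(B_Z(\z,2r_k))}
       +\frac{G_k(\xi)^p}{\nu(B_Z(\xi,2r_k))}\biggr).
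\]
The integral of this sum over $Z\times Z$ equals $2\|(G_n)\|_*^p$, and
\eqref{eq-Hardy} completes the proof.
\end{proof}

\section{Extension of Besov functions to the filling}
\label{sect-ext}

For $f\in L^1(Z)$, let $Ef(v)=\fint_{B_v}f\,d\nu$ at each vertex $v$, and let
$Ef$ be affine with respect to $s$ on each edge. The operator $E$ is linear.

\begin{thm} \label{thm-ext}
Assume that $\theta\ge1-b/p$ and let $f\in\Bpp(Z)$. Then $\Tr Ef=f$, and $Ef$
has an upper gradient $g$ such that
\[
 \|g\|_{L^p(\mube)}\lesssim\|f\|_{\theta,p}\quad\text{and}\quad
 \|Ef\|_{L^p(\mube)}\lesssim\|f\|_{L^p(Z)}+\|f\|_{\theta,p} .
\]
\end{thm}

\begin{proof}
There is a constant $\Lambda$ such that $B_w\subset B_Z(\z,\Lambda r_n)$ for
every vertex $w\in\Ga_n(\z)$. These two balls have comparable measures, by
\eqref{eq-doubl}. Let
\[
 \omega_n(\z)=\biggl(\fint_{B_Z(\z,\Lambda r_n)}|f-f(\z)|^p\,d\nu\biggr)^{1/p}.
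\]
H\"older's inequality gives $|Ef(w)-f(\z)|\lesssim\omega_n(\z)$ for all such
$w$. Let $g$ be the absolute value of the slope of $Ef$ on each open edge, and
$0$ at the vertices. This is an upper gradient of $Ef$. As the edges of
$\Ga_n(\z)$ have length $\simeq r_n$,
\begin{equation} \label{eq-Ef}
 |Ef-f(\z)|+r_ng\lesssim\omega_n(\z)\quad\text{on }\Ga_n(\z).
\end{equation}

For $t=d(\z,\xi)>0$, summing a geometric series shows that
\[
 \sum_{n:\,\Lambda r_n>t}\frac{r_n^{-\theta p}}{\nu(B_Z(\z,\Lambda r_n))}
 \lesssim\frac{t^{-\theta p}}{\nu(B_Z(\z,t))} .
\]
Multiplying by $|f(\z)-f(\xi)|^p$ and integrating in both variables, we get
$\|(\omega_n)\|_*\lesssim\|f\|_{\theta,p}$. In particular,
$\sum_n\omega_n^p<\infty$, and so $\omega_n\to0$, $\nu$-a.e. By \eqref{eq-Ef},
this means that $\Tr Ef=f$. Finally, Lemma~\ref{lem-cone} and \eqref{eq-Ef} give
\begin{align*}
 \int_Xg^p\,d\mube
 &\lesssim\sum_{n=0}^\infty r_n^{b-p}\int_Z\omega_n^p\,d\nu
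 \le\|(\omega_n)\|_*^p,\\
 \int_X|Ef|^p\,d\mube
 &\lesssim\sum_{n=0}^\infty r_n^b\int_Z(|f|^p+\omega_n^p)\,d\nu
 \lesssim\|f\|_{L^p(Z)}^p+\|(\omega_n)\|_*^p,
\end{align*}
because $b-p\ge-\theta p$ and $b>0$.
\end{proof}

Proposition~\ref{prop-dist} and Theorems~\ref{thm-PI}, \ref{thm-trace}
and~\ref{thm-ext} together prove Theorem~\ref{thm-main}.

\section{Further properties of the trace and the filling}
\label{sect-further}

It is shown in \cite[Theorem~11.3]{BBS} that the trace can also be obtained from
integral averages and by pointwise restriction. We now recover these
descriptions $\nu$-a.e. Here we do use Lebesgue's differentiation theorem for
doubling measures, as well as two general facts due to
Shanmugalingam~\cite[Theorems~3.7 and~4.1]{Sh}, see also \cite{BBbook}:
$\Np(Y,\mu)$ is always a Banach space, and Lipschitz functions are dense in it
if $\mu$ is doubling and supports a $1$-Poincar\'e inequality.

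\begin{prop}
Assume that $p>b$. Let $u\in\Np(X_\eps,\mube)$ and $f=\Tr u$.
\begin{enumerate}
\item \label{f-a}
For $\nu$-a.e.\ $\z\in Z$,
\[
 \lim_{r\to0}\fint_{B(\z,r)}|u-f(\z)|^p\,d\mube=0.
\]
\item \label{f-b}
The function $u$ has an extension in $\Np(\clX,\mube)$ with the same norm. Every
extension $\hat u\in\Np(\clX,\mube)$ of $u$ satisfies $\hat u=f$ $\nu$-a.e.\ on
$Z$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation from the proof of Theorem~\ref{thm-trace}, with
$\theta=1-b/p$.

\ref{f-a}
Let $D$ and $k$ be as in \eqref{eq-local} for $B=B(\z,r)$. By \eqref{eq-vol},
\eqref{eq-local} and \eqref{eq-u-f},
\[
 \fint_B|u-f(\z)|^p\,d\mube\lesssim\fint_D(G_k^p+|f-f(\z)|^p)\,d\nu .
\]
For fixed $j$ we have $G_k\le G_j\in L^p(Z)$ once $r$ is small. By Lebesgue's
theorem, the upper limit as $r\to0$ is therefore $\lesssim G_j(\z)^p$ for
$\nu$-a.e.\ $\z$. Now let $j\to\infty$.

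\ref{f-b}
Let $\varphi$ be Lipschitz on $X_\eps$ with an upper gradient $h$. Extend
$\varphi$ to $\clX$ by continuity and put $h=\infty$ on $Z$. If $\gamma$ is an
arc length parametrized curve in $\clX$ with $\int_\gamma h\,ds<\infty$, then the
open set $\gamma^{-1}(X)$ has full measure, and
$|(\varphi\circ\gamma)'|\le h\circ\gamma$ a.e.\ on it. Since
$\varphi\circ\gamma$ is Lipschitz, $h$ is an upper gradient on $\clX$. The
extension thus preserves the Newtonian norm of Lipschitz functions, and by
density and completeness it extends to an isometry on $\Np(X_\eps,\mube)$. The
image of $u$ agrees with $u$ a.e.\ on $X$, and hence everywhere on $X$ by
continuity.

Now let $\hat u$ be any Newtonian extension, and form $G_n$ from an upper
gradient $g\in L^p(\mube)$ of $\hat u$. Choose $v_n\in V_n(\z)$. The path
$v_n\sim v_{n+1}\sim\dots$, completed by $\z$, is a rectifiable curve in $\clX$.
So $|\hat u(\z)-u(v_n)|\le G_n(\z)\to0$ for $\nu$-a.e.\ $\z$.
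\end{proof}

\begin{remark}
The blocks also show that $X_\eps$ is a \emph{uniform space}, as in
\cite[Theorem~5.1]{BBS}. This means that any $x,y\in X$ are joined by a curve of
length $\lesssim d_\eps(x,y)$, each point $x'$ of which splits it into two
parts, one of length $\lesssim\dist(x',Z)$. Indeed, \eqref{eq-dist} gives
$\dist(\,\cdot\,,Z)\simeq r_j$ on the blocks of level $j$. Let $v=(\z,n)$ and
$c$ be as in the proof of Theorem~\ref{thm-PI}. If $d_\eps(x,y)<cr_n$, take a
shortest curve, which lies in $S_v$. Otherwise take a curve passing through the
blocks in \eqref{eq-list} in order, injectively within each. Its length is
$\lesssim d_\eps(x,y)$ by \eqref{eq-dist}, and from a point in a block of level
$j$ it reaches $x$ or $y$ within length $\lesssim r_j$.
\end{remark}

\end{document}
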